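# Precessing Binary Black Hole Dynamics with Guaranteed Accuracy at Polylogarithmic Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm for the (next-to)⁴-leading-order (N4LO) spin-precession equations with radiation reaction, which underlie the waveform approximant IMRPhenomXODE. Existing treatments either integrate through every precession cycle, or average over cycles and incur an error that cannot be tuned away. For an inspiral with $O(N)$ cycles and a tolerance $\epsilon$, our algorithm needs $O(\mathcal L^6\ln\mathcal L)$ operations, where $\mathcal L=\ln(N/\epsilon)$. It then returns both spins, the coprecessing frame, the time and the orbital phase at any frequency, with error at most $\epsilon$, in $O(\mathcal L^3\ln\mathcal L)$ operations. The bounds are uniform from extreme mass ratios to equal masses. They hold through transitional precession and any number of nutational resonances. They exclude a neighborhood of one codimension-two set: equal-mass binaries with the effective spin of the up-down configuration. The results are analytic, and we report no implementation.

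## I. Introduction

Misaligned spins make the orbital plane of a binary black hole precess, which modulates its gravitational waves [1]. Most waveform models describe this by building the signal in a coprecessing frame and rotating it to an inertial frame [2]. They therefore need an accurate and inexpensive solution of the post-Newtonian (PN) precession equations. The need grows as detectors reach lower frequencies, since the number of precession cycles scales as the inverse of the starting frequency.

One approach integrates the equations numerically. Yu et al. [3] built IMRPhenomXODE on the N4LO equations of Ref. [4]. They roughly halved the number of integration steps with a rotating frame, and noted that spin-spin oscillations limit any further gain. IMRPhenomXPHM-SpinTaylor [5] and recent effective-one-body models [6] also integrate the spins directly. All of these resolve each cycle.

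The other approach averages over precession [7,8]. The multiple-scale analysis (MSA) [9] was recently extended to high PN order in pyEFPEHM [10]. Its cost does not grow with the number of cycles, but it is a fixed-order approximation. It also treats the direction of the total angular momentum as constant, which fails in transitional precession [1] and at nutational resonances [11]. Hybrid evolutions [12] choose their switching frequency empirically and lose the precession phase.

Here we prove that arbitrary accuracy and nearly cycle-independent cost can be had together. The main difficulty is uniformity in the mass ratio. For unequal masses, precession and nutation pass through resonances. For nearly equal masses, the nutation is strongly nonlinear at large separations and can be much slower than the precession. We handle both regimes without expanding in the spins or in the mass ratio.

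Several ingredients have precedents. The reduction to the Gram matrix of three angular momenta was used by Boué and Laskar [13]; see Ref. [14] for the integrability of the black-hole problem. Stepping with a one-period map is the idea of multirevolution and stroboscopic methods [15], and related averaging transformations accelerate extreme-mass-ratio inspirals [16]. Exponential accuracy of one-frequency averaging is classical [17]. Slowly varying Riccati solutions underlie superadiabatic iteration [18] and fast solvers for linear oscillators [19]. Our contribution is the uniform control of the nutation period for the N4LO equations, and the resulting error and cost bounds for the full nonlinear problem.

We set $G=c=M=1$, with masses $m_1\ge m_2$ and spins $\mathbf S_i=m_i^2\chi_i\hat{\mathbf S}_i$. We write $q=m_2/m_1$, $\eta=m_1m_2$ and $\delta=m_1-m_2$. The orbital frequency is $v^3$. It is convenient to define
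$$a_i=m_i\chi_i,\qquad a=a_1+a_2,\qquad b=\delta/v.$$

Section II states the result. Section III evolves the spins relative to the orbit, and Sec. IV evolves the frame. Section V completes the proof, and Sec. VI discusses its scope.

## II. Reference frames and overview of the construction

Let $\hat{\mathbf L}$ be the direction of the Newtonian orbital angular momentum. The coprecessing frame has its $z$ axis along $\hat{\mathbf L}$ and does not rotate about that axis [2]. We represent it by a matrix $Q_{\rm cp}\in SU(2)$, which avoids the coordinate singularities of Euler angles. The orbital phase is $\phi=\int v^3dt$. The relative orientations are described by
$$x=(x_1,x_2,x_3)=(\hat{\mathbf L}\cdot\hat{\mathbf S}_1,\ \hat{\mathbf L}\cdot\hat{\mathbf S}_2,\ \hat{\mathbf S}_1\cdot\hat{\mathbf S}_2),$$
and $\chi_{\rm eff}=a_1x_1+a_2x_2$.

For an inspiral starting at $v_0$, define
$$N=\frac1{\eta v_0^3},\qquad D=\frac{|\chi_{\rm eff}-(a_1-a_2)|}{a},\tag{1}$$
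with $D=1$ if $a=0$. There are $O(N)$ precession and nutation cycles. The quantity $D$ measures the distance of $\chi_{\rm eff}$ from its value in the up-down configuration $x_*=(1,-1,-1)$.

**Theorem.** *Fix $0<d\le1$. Consider the N4LO equations (2) on $v_0\le v\le v_1\le3^{-1/2}$, for any $0<q\le1$ and $0\le\chi_i\le1$, with the spins specified at any frequency in this range. Assume that*

*(a) $\max\{\delta,D(v_0)\}\ge d$;*

*(b) $\dot v\ge d\,\eta v^9$ for all spin directions and all $v\le v_1$.*

*Let $0<\epsilon<1$ and $\mathcal L=\ln(N/\epsilon)$. After $O(\mathcal L^6\ln\mathcal L)$ operations, the algorithm below returns $\hat{\mathbf L}$, $\hat{\mathbf S}_1$, $\hat{\mathbf S}_2$, $Q_{\rm cp}$, $t$ and $\phi$ at any requested $v\in[v_0,v_1]$. Each request costs $O(\mathcal L^3\ln\mathcal L)$ operations and has absolute error at most $\epsilon$. The constants depend only on $d$.*

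An operation is an arithmetic operation, comparison or elementary function of real numbers. Rounding is not modeled.

Condition (b) restricts only the stopping frequency, since $\dot v\to\frac{32}5\eta v^9$ as $v\to0$. Condition (a) holds for all spins when $\delta\ge d$. For smaller $\delta$ it excludes at most a fraction $2d$ of spins oriented isotropically at $v_0$, because $\chi_{\rm eff}$ then has probability density at most $1/a$.

The algorithm divides the inspiral into $O(\ln N)$ *panels*. On each panel it takes three steps:

1. Construct the map that advances the spins by one nutation cycle.
2. Represent the iterates of this map by a polynomial in the cycle number.
3. Accumulate the time, the phases and the frame rotation over those cycles.

Below, $C$ and $c$ denote positive constants that depend only on $d$. The polynomial degree is $K=O(\mathcal L)$, and is fixed in Sec. V. We describe forward evolution. For backward evolution, reverse every time increment.

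## III. Precession dynamics

### A. Equations of motion

The N4LO equations [4] have the form
$$\begin{aligned}
\dot{\hat{\mathbf S}}_1&=(\Omega_1\hat{\mathbf L}+\nu_1\hat{\mathbf S}_2)\times\hat{\mathbf S}_1,&
\dot{\hat{\mathbf S}}_2&=(\Omega_2\hat{\mathbf L}+\nu_2\hat{\mathbf S}_1)\times\hat{\mathbf S}_2,\\
\dot{\hat{\mathbf L}}&=(\mu_1\hat{\mathbf S}_1+\mu_2\hat{\mathbf S}_2)\times\hat{\mathbf L},&
\dot v&=\eta v^9\rho(x,v).
\end{aligned}\tag{2}$$
Here $\rho$ is the PN series of Ref. [20], evaluated with the instantaneous spins. We use only that it is polynomial in $x$, analytic in $v$, and uniformly bounded on the domains below.

Let $V=\hat{\mathbf L}\cdot(\hat{\mathbf S}_1\times\hat{\mathbf S}_2)$. Taking scalar products gives
$$\dot x=VF(x,v),\qquad F=(\mu_2-\nu_1,\ \nu_2-\mu_1,\ \Omega_1-\Omega_2).\tag{3}$$
Moreover $V^2=G(x)$ and $\dot V=\frac12F\cdot\nabla G$, where
$$G=1-x_1^2-x_2^2-x_3^2+2x_1x_2x_3$$
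is the determinant of the Gram matrix $\mathsf G$ of the three unit vectors.

Appendix A verifies the following properties. The bounds are uniform in the masses and spins, for bounded complex $x$ and for complex $v$ within a small fixed relative distance of $(0,3^{-1/2}]$.

**(P1)** The coefficients are polynomial in $x$ and analytic in $v$, with
$$\mu_i,\nu_i=O(av^6),\qquad \Omega_1-\Omega_2=O(\delta v^5),\qquad \Omega_1=v^5\left[2\eta+\tfrac32m_2^2+O(v)\right].$$

**(P2)** As $v\to0$,
$$F=\tfrac32v^6(1-v\chi_{\rm eff})\big(a_2[1+O(v^2)],\ -a_1[1+O(v^2)],\ -b[1+O(v^2)]\big).$$

**(P3)** As $m_2\to0$, $F$ tends to a field $(0,F_2,F_3)$ that depends on $x$ only through $x_1$. It satisfies $|F_2|<|F_3|$ for real $|x_1|\le1$ and $0<v\le3^{-1/2}$.

We work in a body frame with $z$ axis $\hat{\mathbf L}$, rotating about it at the rate $\Omega_1$. Let $\zeta_i=\hat S_{ix}+i\hat S_{iy}$ in this frame, and let $B=\mu_1\zeta_1+\mu_2\zeta_2$. Then
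$$\begin{aligned}
\dot\zeta_1&=i[\nu_1x_2\zeta_1-x_1(\nu_1\zeta_2-B)],\\
\dot\zeta_2&=i[(\Omega_2-\Omega_1+\nu_2x_1)\zeta_2-x_2(\nu_2\zeta_1-B)],
\end{aligned}\tag{4}$$
with $x_3=x_1x_2+{\rm Re}\,\bar\zeta_1\zeta_2$ and $V={\rm Im}\,\bar\zeta_1\zeta_2$. The matrix $Q\in SU(2)$ that converts inertial components to body components obeys
$$\dot Q=\frac i2\begin{pmatrix}\Omega_1&\bar B\\B&-\Omega_1\end{pmatrix}Q.\tag{5}$$

Write $E(\theta)={\rm diag}(e^{i\theta},e^{-i\theta})$. We may turn the body axes about $\hat{\mathbf L}$ at any time, by replacing $\zeta\to e^{-i\vartheta}\zeta$ and $Q\to E(\vartheta/2)Q$. The coprecessing frame is then
$$Q_{\rm cp}=E(-\Gamma/2)Q,\qquad \Gamma=\int\Omega_1dt+\sum\vartheta.$$

For a panel starting at $v_c$, define the rate and the adiabaticity parameter
$$\Lambda=av_c^6+\delta v_c^5+\eta v_c^8,\qquad \kappa=\eta v_c^8/\Lambda.\tag{6}$$
Also put $\zeta_i=r\xi_i$, where $r=\max_i|\zeta_i|$ at the start of the panel. We assume $r>0$, since otherwise nothing precesses and only quadratures remain. The state is
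$$Z=(x_1,x_2,\xi_1,\xi_2,\ln v),$$
regarded as seven real coordinates and then complexified.

Equation (4) is linear in $\zeta$ at fixed $x$. By (P1), in the time variable $\Lambda t$ the vector field for $Z$ is therefore analytic and uniformly bounded on bounded sets with small $|\ln(v/v_c)|$, however small $r$ is. Its last component is $O(\kappa)$. Dropping that component defines the *frozen* flow.

### B. Periodicity of the nutation

The physical values of $x$ form the compact convex set $\mathcal E=\{\mathsf G\succeq0\}$. The matrix $\mathsf G$ has rank one only at the four vertices $(\sigma_1,\sigma_2,\sigma_1\sigma_2)$, with $\sigma_i=\pm1$. In the limits (P2) and (P3), the frozen motion follows straight lines in $\mathcal E$. We first determine when it is nondegenerate.

**Lemma 1.** *Let $x\in\mathcal E$, $y\ne0$ and $g(u)=G(x+uy)$. Let $[u_-,u_+]$ be the interval on which $x+uy\in\mathcal E$. Suppose that either*

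*(i) $y=(0,y_2,y_3)$ with $|y_2|<|y_3|$; or*

*(ii) $y=(a_2,-a_1,-b)$ with $a_1,a_2,b\ge0$, and the line misses $x_*$.*

*Then $g=(u-u_-)(u_+-u)\tilde g$, with $\tilde g>0$ on $[u_-,u_+]$.*

*Proof.* Call a point of the interval *bad* if $g=g'=0$ and $g''\ge0$ there. We show that there are no bad points. At a point $x$ of the line,
$$-\tfrac12g''=|y|^2-2(y_1y_2x_3+y_1y_3x_2+y_2y_3x_1).\tag{7}$$
In case (i) this is at least $(|y_3|-|y_2|)^2>0$.

In case (ii), its value at a vertex is
$$(b-\sigma_1a_1+\sigma_2a_2)^2+4\sigma_1\sigma_2a_1a_2.$$
At the three vertices other than $x_*$ this is nonnegative. It vanishes only in the following cases:

- at $(1,1,1)$, if $a_2=0$ and $b=a_1$;
- at $(-1,-1,1)$, if $a_1=0$ and $b=a_2$;
- at $(-1,1,-1)$, if $b=0$ and $a_1=a_2$.

In each case the line also passes through $x_*$. Hence no vertex on the line is bad.

Now take a rank-two point, with unit null vector $e$ and nonzero eigenvalues $\lambda_1,\lambda_2$. Let $\mathsf H=d\mathsf G/du$. If $g'=0$, then $e^T\mathsf He=0$, and second-order perturbation theory gives
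$$g''=-2\lambda_1\lambda_2\,(\mathsf He)^T\mathsf G^+(\mathsf He),$$
where $\mathsf G^+$ is the pseudoinverse. A bad point therefore requires $\mathsf He=0$. But then $g\equiv0$, and the endpoints of the interval have rank one. They would be bad vertices, which is impossible.

Both endpoints are zeros of $g$. If $u_-<u_+$, then $g\ge0$ between them, so an interior zero or a multiple endpoint zero would be bad. If $u_-=u_+$, then $g'=0$ there. Otherwise the rank would be two, and the side with $g>0$ would lie in $\mathcal E$. Thus $g''<0$, which proves the factorization in this case too. ∎

The negative values of the vertex expression at $x_*$ reproduce the known up-down instability [21]. To stay away from it we need control of $\chi_{\rm eff}$. This quantity is conserved at next-to-leading order (NLO) [22], but not at N4LO.

**Lemma 2.** *There is an absolute constant $v_*>0$ such that $|D(v)-D(v_0)|\le Cv^2$ for $v_0\le v\le v_*$.*

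*Proof.* Take $a>0$, and put
$$y=\frac{(a_2,-a_1,-b)}{a+b},\qquad \tilde F=\frac{F}{\frac32v^6(1-v\chi_{\rm eff})(a+b)}.$$
By (P2), $\tilde F=y+O(v^2)$ and $\tilde F\cdot\nabla\chi_{\rm eff}=O(av^2)$. Since $|y|^2\ge1/3$, the integral curve of $\tilde F$ through $x\in\mathcal E$ crosses the plane $y\cdot x=0$ transversally, after a bounded parameter interval.

Let $I(x,v)$ be the value of $\chi_{\rm eff}$ at that crossing. Then $F\cdot\nabla I=0$ and $I-\chi_{\rm eff}=O(av^2)$. The implicit function theorem extends the latter bound to complex $v$ within a fixed relative distance. Cauchy's estimate gives $\partial_vI=O(av)$. Along the inspiral $\dot I=\dot v\,\partial_vI$, and integration proves the claim. ∎

**Proposition.** *There are $\kappa_0,R>0$, depending only on $d$, with the following property. Around every state of the inspiral with $\kappa\le\kappa_0$, there are bounded analytic functions $T(Z)$ and $\vartheta(Z)$ on the polydisc of radius $2R$, with uniform bounds. They are real at real points, where $T\ge c$. For physical states, the frozen flow over the time $T/\Lambda$ returns $x$ to itself and multiplies $\zeta$ by $e^{i\vartheta}$.*

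*Proof.* Use the time $\Lambda t$, and let $X_u$ be the flow of $F/\Lambda$ at fixed $v$. By Eq. (3), the frozen solution is $x=X_u(x(0))$, where
$$\dot u=V,\qquad \dot u^2=g(u),\qquad \ddot u=\tfrac12g'(u),\qquad g(u)=G(X_u(x(0))).$$

Suppose a rectangle $\mathcal C$ in the complex $u$ plane encloses $0$ and exactly two zeros of $g$, and that $g<0$ where $\mathcal C$ crosses the real axis. Since $g(0)\ge0$, both zeros are real and bracket $0$. The motion has period
$$T=\oint_{\mathcal C}\frac{du}{\sqrt{g(u)}},\tag{8}$$
with the branch chosen so that $T>0$. If the zeros coincide, $x$ is at rest and $T$ is still a period.

After this time $x$ and $V$ return, and hence so do $|\zeta_i|$ and $\bar\zeta_1\zeta_2$. Thus $\zeta$ returns up to a common phase,
$$\vartheta=\arg[\xi_j(T)/\xi_j(0)],$$
where $j$ is chosen so that $|\xi_j|=1$ at the center.

It remains to obtain uniform constants. If none existed, there would be a sequence of states with $\kappa\to0$ along which every choice eventually fails. Since $\kappa\ge\eta v^3/3$, we can pass to a subsequence on which $x$ and the parameters converge, and one of two cases holds.

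*First, $v\to0$.* By (P2), $F/\Lambda$ tends to a nonzero constant vector $y$. If $y_1=y_2=0$, Lemma 1(i) applies. Otherwise $b/a$ is bounded, so $\delta=bv\to0$. Condition (a) and Lemma 2 then give $D\ge d$ in the limit. Since $D$ is constant on the limiting line and vanishes at $x_*$, Lemma 1(ii) applies.

*Second, $\eta\to0$ with $v$ bounded below.* By (P3), the limiting field is constant along its integral curves, and Lemma 1(i) applies.

In both cases the limiting polynomial $g$ admits a rectangle as above, and has a finite positive period. By Rouché's theorem, the same rectangle works for all late members of the sequence, on a polydisc of fixed radius. There Eq. (8) is analytic and bounded.

Over this bounded time, Gronwall's inequality bounds the flow and its derivatives. On a smaller fixed polydisc, $\xi_j(T)/\xi_j(0)$ stays close to its central value, which has unit modulus. Hence $\vartheta$ is also analytic and bounded. This is a contradiction. ∎

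Applying the same argument to an enumeration of rational rectangles shows that a finite list of contours suffices. The algorithm selects one by counting zeros. The constants are unaffected if $v_c$ and $r$ are read from a computed state close to the true one.

### C. Efficient evolution over many cycles

For a power series $p(s)=\sum p_js^j$, let $\|p\|=\sum|p_j|$, maximized over components. This norm is submultiplicative.

Let $\Pi$ denote interpolation at the $K$ points with $s^K=2^{-K}$. It replaces $s^K$ by $2^{-K}$ in every monomial, so
$$\|\Pi p\|\le\|p\|,\qquad |p-\Pi p|\le2^{1-K}\|p\|\quad\text{for }|s|\le\tfrac12.$$

Define $\nabla_\tau p=[p(s+\tau)-p(s)]/\tau$, with $\nabla_0=\partial_s$. On polynomials, a right inverse is
$$\Sigma_\tau p=\int_0^s\frac{\tau\partial_s}{e^{\tau\partial_s}-1}\,p\;ds.\tag{9}$$
For degree below $K$ we have $\|\partial_s\|\le K$. If $\tau\le1/K$, then $\|\Sigma_\tau\|\le\sum_j|B_j|/j!<2$, where $B_j$ are the Bernoulli numbers.

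**Lemma 3.** *Let $Y$ be analytic on the polydisc $|z-z_0|<R$ in $\mathbb C^n$, with $|Y|\le c_nR$ and $c_n^{-1}=8n(4/3)^{n+1}$. Let $0\le\tau\le1/K$. Starting from $p=z_0$, apply*
$$p\mapsto z_0+\Sigma_\tau\Pi\,Y(p)\tag{10}$$
*$K+1$ times. The result satisfies $\|p-z_0\|\le R/4$, and $|\nabla_\tau p-Y(p)|\le2^{-K}R$ for $|s|\le1/2$.*

*Proof.* Apply Cauchy's bounds to the Taylor coefficients of $Y$. On the ball $\|p-z_0\|\le R/4$ they give
$$\|Y(p)\|\le c_nR(4/3)^n\le R/8,$$
and a Lipschitz constant $c_nn(4/3)^{n+1}=1/8$. Thus Eq. (10) preserves the ball and contracts by $1/4$. The final residual is at most the interpolation error $2^{1-K}R/8$, plus $4^{-K}R/32$ from the last iteration. ∎

For $\tau=0$ this is one step of an ODE solver. For $\tau>0$ it evaluates iterates of the map $z\mapsto z+\tau Y(z)$. By the discrete Gronwall inequality, $p(j\tau)$ equals the $j$th iterate up to $O(2^{-K})$ for all $j\tau\le1/2$. These iterates have Lipschitz constant at most $2$ near $z_0$.

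Sums along the orbit follow in the same way. For bounded analytic $\psi$,
$$\sum_{i<j}\psi(p(i\tau))=\tau^{-1}[\Sigma_\tau\Pi\psi(p)](j\tau)+O(\tau^{-1}2^{-K}\sup|\psi|).\tag{11}$$

Both $\Pi$ and $\Sigma_\tau$ can be applied with fast Fourier transforms. One call therefore costs $O(K^2)$ evaluations of $Y$ and $O(K^2\ln K)$ further operations. An error in the nodal values is amplified by at most $2^K$. We compensate by running nested calls with a degree that is a fixed multiple of $K$.

We now apply this to a panel with $\kappa\le\kappa_0$. Let $P$ be the full flow over the time $T(Z)/\Lambda$, followed by turning the axes through $\vartheta(Z)$. Let $P_0$ be the same map with the frozen flow.

The Proposition gives $P_0(Z)=Z$ for physical states. Gronwall's inequality gives $P-P_0=O(\kappa)$ on the complex polydisc. The true evolution therefore satisfies, exactly,
$$Z_{j+1}=Z_j+\tau Y(Z_j),\qquad Y=\frac{P-P_0}{\tau},\qquad \tau=C\kappa.\tag{12}$$
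We choose $C$ large enough for the bound in Lemma 3, and reduce $\kappa_0$ so that $\tau\le1/4$.

The panel consists of $\lfloor1/(2\tau)\rfloor$ cycles. If $\tau\le1/K$, we use Lemma 3. Otherwise there are fewer than $K$ cycles, and we iterate directly. The increments of $t$, $\phi$ and $\Gamma$ over a cycle are analytic functions of $Z$, so Eq. (11) sums them.

When $\kappa>\kappa_0$, a panel is a single ODE step of duration $c/\Lambda$, with $\vartheta=0$.

In either case, condition (b) shows that $\ln v$ increases by at least a fixed amount over a panel. There are thus $O(\ln N)$ panels. We take $R$ and $c$ small enough that $\rho\ge d/2$ even on the last one.

## IV. Evolution of the coprecessing frame

It remains to solve Eq. (5). We distinguish two kinds of panel using a large constant $C_1$. This section uses units with $\Lambda=1$ for rates and times.

### A. Rapid common rotation

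Suppose $v_c^5\ge C_1K\Lambda$. Equation (6) forces both $\delta$ and $v_c$ to be small. By (P1), $\Omega_1\simeq\frac78v^5$, so $|\Omega_1|\ge C_1K/2$ on a fixed complex neighborhood of the physical states. Meanwhile $B=O(1)$.

The ratio $w$ of the two entries of a column of $Q$ obeys
$$2\Omega_1w=B-\bar Bw^2+2i\dot w.\tag{13}$$
We construct an approximate solution as a function of the state:
$$w_0=0,\qquad w_{j+1}=\frac{B-\bar Bw_j^2+2i\mathcal Dw_j}{2\Omega_1}.$$
Here $\mathcal D$ differentiates along the full flow, and $\bar B$ is continued analytically from real states.

At each iteration, shrink the neighborhood by a fraction $1/(2K+2)$ of its original width. Cauchy's estimate bounds $\mathcal D$ by $O(K)$ between successive domains. For $C_1$ large, induction gives
$$|w_j|\le1,\qquad |w_{j+1}-w_j|\le4^{-j-1}\qquad(j\le K).$$
Thus $w=w_K$ solves Eq. (13) with residual $O(|\Omega_1|4^{-K})$. Reducing $R$ and $\kappa_0$ if needed keeps all trajectories used in the panel inside the final domain.

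Define
$$W=\frac1{\sqrt{1+|w|^2}}\begin{pmatrix}1&-\bar w\\w&1\end{pmatrix},\qquad
\Theta=\frac12\int{\rm Re}(\Omega_1+\bar Bw)\,dt+\frac12\sum\vartheta,$$
with $\Theta=0$ at the start $t_c$ of the panel. Turning the axes multiplies both $w$ and $B$ by $e^{-i\vartheta}$. Substitution in Eq. (5) then gives
$$Q(t)=W(t)E(\Theta)W(t_c)^{-1}Q(t_c)+O(N4^{-K}).\tag{14}$$
Residuals accumulate only linearly because the evolution is unitary, and $\int|\Omega_1|dt=O(N)$.

The phase $\Theta$ is another sum of the form (11). To evaluate $w_K$, apply its recursion to the Taylor series of the trajectory through order $K$. This costs $O(K^2\ln K)$.

### B. Resonances and transitional precession

Suppose instead that $v_c^5<C_1K\Lambda$, so that $\Omega_1=O(K)$. Let $U(Z)$ be the propagator of Eq. (5) over one cycle, including the turn of the axes. It takes $O(K)$ ODE steps to compute, and is bounded by $e^{CK}$ on the polydisc.

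Panels with fewer than $K$ cycles are multiplied out directly. On the others we need the ordered product of the matrices $U(p(j\tau))$. Resonances occur when their eigenvalues approach $\pm1$. The following lemma needs no assumption about such encounters, or about the total angular momentum.

**Lemma 4.** *Let $U(s)$ satisfy $\|U\|\le e^{CK}$ and lie in $SU(2)$ for real $s$. Let $\tau\ge2^{-K}$. After $O(K)$ evaluations of $U$ and $O(K^5\ln K)$ operations, every product*
$$U((j-1)\tau)\cdots U(\tau)U(0),\qquad j\tau\le\tfrac12,$$
*can be evaluated with error $O(2^{-K})$ in $O(K^2)$ operations.*

*Proof.* Interpolate the four real quaternion components of $U$ at $k=O(K)$ nodes, with $k\ge3K$, to accuracy $8^{-K}$ on $[0,1/2]$. There are at most $2^K$ factors, so this replacement and its departure from unitarity are negligible. From now on $U$ is this polynomial, and $\Pi$ uses $k$ nodes.

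*Subdivision.* Bisect $[0,1/2]$ repeatedly. For an interval of center $s_c$ and half-length $l$, define
$$s'=\frac{s-s_c}{2l},\qquad \tau'=\frac{\tau}{2l},\qquad \gamma=\min_\pm|U(s_c)\mp1|.$$
Accept the interval if it contains at most $k$ points $j\tau$. Also accept it if $\|U-U(s_c)\|\le\theta\gamma$ in the variable $s'$, where $\theta$ is a small absolute constant.

Let $z_i$ be the at most $5k$ zeros of the nonzero components of $U\mp1$. Factoring any such component $P_*$ gives
$$\|P_*-P_*(s_c)\|\le|P_*(s_c)|\Big[\exp\Big(\sum_i\frac{2l}{|s_c-z_i|}\Big)-1\Big].$$
A rejected interval therefore has $\sum_il/|s_c-z_i|>\theta/4$. It also has $\tau\le l$. Consequently, each of its halves satisfies
$$\int\sum_i\frac{ds}{|s-z_i|+\tau}\ge\frac13\sum_i\min\Big(1,\frac l{|s_c-z_i|}\Big)>\frac\theta{12}.$$
Over all of $[0,1/2]$, this integral is at most $10k\ln(1+1/\tau)$. The accepted intervals are disjoint, so there are $O(K^2)$ of them. Each test costs $O(k^2)$.

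Intervals with at most $k$ points are multiplied out. The others fall into two cases.

*Small gap: $\gamma<4k\tau'$.* For one choice of sign, $\pm U=1+\tau'A(s')$ with $\|A\|=O(k)$. Cut the interval into $O(k)$ pieces on which the rescaled coefficient has norm at most $1/8$.

If a piece has rescaled step $\tau''>1/k$, it has $O(k)$ points and is multiplied out. Otherwise the iteration $p\mapsto1+\Sigma_{\tau''}\Pi(Ap)$ contracts as in Lemma 3. It gives a fundamental matrix with residual $O(2^{-k})$. Each piece costs $O(k^2\ln k)$.

*Large gap: $\gamma\ge4k\tau'$.* After a constant unitary conjugation,
$$U={\rm diag}(\lambda,\bar\lambda)+\Delta,\qquad |\lambda-\bar\lambda|\ge1.4\gamma,\qquad \|\Delta\|\le C\theta\gamma.$$
Let $S$ be the shift $s'\to s'+\tau'$. We seek $U\,(1,w)^T=\beta\,(1,Sw)^T$. This requires $\beta=\lambda+\Delta_{11}+\Delta_{12}w$ and
$$(\lambda S-\bar\lambda)w=\Delta_{21}+\Delta_{22}w-(\Delta_{11}+\Delta_{12}w)Sw.\tag{15}$$

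On polynomials of degree below $k$,
$$\|S-1\|\le e^{k\tau'}-1\le\gamma/2.$$
Hence $\|(\lambda S-\bar\lambda)^{-1}\|\le2/\gamma$. Apply $\Pi$ and then this inverse to the right side of Eq. (15). For small $\theta$, the resulting map preserves $\|w\|\le1$ and contracts by $1/4$.

After $k$ iterations, costing $O(k^3)$ in total, the residual is $O(2^{-k})$ on the interval. Since $\beta=\lambda[1+O(\theta)]$, Eq. (11) sums $\ln\beta$. This gives one solution vector of the recurrence. Quaternionic conjugation gives an orthogonal second one.

Finally, store the cumulative products at the boundaries of all $O(K^3)$ pieces. By near-unitarity the errors add, to a total of $O(2^{K-k}+4^{-K})$. The stated costs follow. ∎

## V. Accuracy and cost

We now complete the proof of the Theorem.

*Accuracy.* The algorithm's choices of centers, contours and cycle numbers also define exact maps on the true solution. Compare the computed states with the true states produced by these maps.

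Each panel has a bounded Lipschitz constant in $Z$, and the scale $r$ changes by a bounded factor between panels. The errors at panel boundaries therefore satisfy
$$e_{j+1}\le C(e_j+2^{-K}).$$
There are $O(\ln N)$ panels, so $e_j\le N^C2^{-K}$. For the choice of $K$ below, this also keeps the true states inside the polydiscs, by induction.

The quantities $t$, $\phi$, $\Gamma$, $\Theta$ and $Q$ do not feed back into $Z$. Their increments per cycle have derivatives bounded by $N^C$ at real states. For the phases and the time, this follows from Cauchy's estimate and $1/\Lambda\le N^{8/3}$. For $U$, it follows from unitarity and variation of constants.

A panel has $O(N)$ cycles. Equations (11) and (14) and Lemma 4 therefore give errors at most $N^C2^{-K}$ in all these quantities. Reading them at fixed $v$ loses only another power of $N$, by condition (b). Choosing $K=\lceil C_2\mathcal L\rceil$, with $C_2$ large, makes every error smaller than $\epsilon$.

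*Cost.* One evaluation of $T$, $\vartheta$ or $P$ takes a bounded number of ODE steps, and costs $O(K^2\ln K)$. The costs per panel are then:

| Task | Operations |
|---|---|
| Polynomial for the spins, Eq. (12) | $O(K^4\ln K)$ |
| Nodal values of the phase increments and of $U$ | $O(K^4\ln K)$ |
| Ordered products, Lemma 4 | $O(K^5\ln K)$ |

Multiplying by the number of panels gives $O(\mathcal L^6\ln\mathcal L)$.

For a requested $v$, locate the preceding cycle by bisection and evaluate the stored quantities there. Then integrate the remaining fraction of a cycle, at a cost of $O(K^3\ln K)$. The inertial vectors follow from $Z$ and $Q$. This proves the Theorem. ∎

*Waveform error.* Fix any finite set of coprecessing modes $\tilde h^L_{\ell m}$, such as those of Ref. [3], at frequencies corresponding to $[v_0,v_1]$. Let $\tilde h$ be the waveform obtained by twisting them with the exact N4LO frame. Wigner matrices are polynomials in the entries of $Q_{\rm cp}$. Using our frame instead therefore changes the waveform by $O(\epsilon)\sum|\tilde h^L_{\ell m}|$ at each frequency. In any noise-weighted norm, the match $\mathcal M$ between the two obeys
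$$1-\mathcal M\le C_{\rm modes}\,\epsilon^2\left(\frac{\sum_{\ell m}\|\tilde h^L_{\ell m}\|}{\|\tilde h\|}\right)^2,\tag{16}$$
where $C_{\rm modes}$ depends only on the set of modes.

The algorithm also supplies the PN stationary phase $|m|\phi-2\pi ft$, at $v^3=2\pi f/|m|$, with error $O(\epsilon)$. This phase includes the evolving aligned spin components and the in-plane terms in $\rho$, without a fit.

## VI. Conclusion and discussions

We have shown that the N4LO precession equations can be solved to any accuracy at a cost polylogarithmic in the number of cycles. This replaces the constant-factor acceleration of Ref. [3] by a change in scaling, for the same equations. Unlike the MSA, the method has an adjustable, proven error and retains transitional precession and nutational resonances.

The change matters for long inspirals. At leading order, and for unequal masses, there are $5\delta N/(128\pi)$ nutation cycles. For a $(12,3)\,M_\odot$ binary this is about $20$ from 10 Hz, $2\times10^4$ from 10 mHz, and $5\times10^7$ from a separation of $10^6M$. Natural applications are thus low-frequency observations and backward evolution toward formation with the precession phase retained.

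The result has three limitations.

First, the constants come partly from a compactness argument, and we have not evaluated them. We claim no gain in running time for signals with a few tens of cycles, where direct integration may well remain faster.

Second, the guarantee is relative to the orbit-averaged PN equations. It does not bound PN truncation error or disagreement with numerical relativity. Merger and ringdown still require a separate model. Equation (16) also leaves unchanged the stationary-phase error of frequency-domain twisting, for which corrections are available [23].

Third, the constants are not uniform as $\delta$ and $D$ both tend to zero. There a binary can approach the unstable up-down configuration, and the nutation period in Eq. (8) is unbounded. Extending the theorem through that separatrix remains open.

## Appendix A: Properties of the N4LO coefficients

In our notation, Eqs. (1) and (4)–(7) of Ref. [4] give
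$$\dot{\mathbf S}_1=\left(A_1-\tfrac32v^6m_2\chi_{\rm eff}\right)\hat{\mathbf L}\times\mathbf S_1+\tfrac12v^6\,\mathbf S_2\times\mathbf S_1,\tag{A1}$$
where
$$\begin{aligned}
A_1={}&v^5\left(2\eta+\tfrac32m_2^2\right)+v^7\left[\tfrac9{16}+\tfrac54\eta-\tfrac1{24}\eta^2+\delta\left(-\tfrac9{16}+\tfrac58\eta\right)\right]\\
&+v^9\left[\tfrac{27}{32}+\tfrac3{16}\eta-\tfrac{105}{32}\eta^2-\tfrac1{48}\eta^3+\delta\left(-\tfrac{27}{32}+\tfrac{39}8\eta-\tfrac5{32}\eta^2\right)\right].
\end{aligned}$$
The second spin follows by exchanging labels and reversing $\delta$. The orbital equation is
$$\Xi\,\dot{\hat{\mathbf L}}=-\Big[\frac v\eta(\dot{\mathbf S}_1+\dot{\mathbf S}_2)+v^3\sum_i\Big(k_i\dot{\mathbf S}_i^{\rm NNLO}+k_i'(\hat{\mathbf L}\cdot\mathbf S_i)\dot{\hat{\mathbf L}}^{\rm NLO}\Big)\Big]_\perp,\tag{A2}$$
with
$$\Xi=1+v^2\left(\tfrac32+\tfrac\eta6\right)+v^4\left(\tfrac{27}8-\tfrac{19\eta}8+\tfrac{\eta^2}{24}\right),$$
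$$k_i=-\tfrac14\left(3+\tfrac1{m_i}\right),\qquad k_i'=-\tfrac1{12}\left(1+\tfrac{27}{m_i}\right).$$
The labels NLO and NNLO truncate $A_i$ after $v^5$ and $v^7$, respectively. Also $\dot{\hat{\mathbf L}}^{\rm NLO}=-(v/\eta)(\dot{\mathbf S}_1+\dot{\mathbf S}_2)^{\rm NLO}$. The subscript $\perp$ projects orthogonally to $\hat{\mathbf L}$.

The identity
$$(\hat{\mathbf S}_2\times\hat{\mathbf S}_1)_\perp=x_2\,\hat{\mathbf L}\times\hat{\mathbf S}_1-x_1\,\hat{\mathbf L}\times\hat{\mathbf S}_2$$
puts these equations in the form (2), with
$$\Omega_1=A_1-\tfrac32v^6m_2\chi_{\rm eff},\qquad \nu_1=\tfrac12v^6m_2a_2,$$
and their counterparts for the second spin.

As a polynomial in the masses, $A_1$ is divisible by $m_2$, $A_2$ by $m_1$, and $A_1-A_2$ by $\delta$. The quantities $\eta k_i$ and $m_ik_i'$ are bounded. Hence no inverse masses remain in Eq. (A2), and $\mu_i$ carries a factor $a_iv^6$. This proves (P1).

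Expanding in $v$ gives
$$\begin{aligned}
\mu_2&=a_2v^6\left[2m_2+\tfrac32m_1-\tfrac32v\chi_{\rm eff}+O(v^2)\right],\\
\Omega_1-\Omega_2&=-\tfrac32\delta v^5\left[1-v\chi_{\rm eff}+O(v^2)\right].
\end{aligned}$$
The expression for $\mu_1$ follows by exchanging labels. Substitution in Eq. (3) proves (P2).

Finally let $m_2\to0$. Then $a_2\to0$ and $\chi_{\rm eff}\to a_1x_1\equiv\chi$. Also $A_1/m_2\to2v^5\Xi$ and $k_1'\to-7/3$. We obtain $F_1=0$ and
$$\begin{aligned}
F_2&=-a_1v^6\left(\tfrac32-Hv\chi\right),\qquad H=\Xi^{-1}\left[\tfrac32-\tfrac73v^2\left(2-\tfrac32v\chi\right)\right],\\
F_3&=-\tfrac32v^5\left(1-v\chi+\tfrac34v^2+\tfrac98v^4\right).
\end{aligned}\tag{A3}$$
Take $|\chi|\le1$ and $0<v\le3^{-1/2}$, so that $F_3<0$. If $\chi<0$, then $|H|\le3/2$, and hence $|F_2/F_3|\le v$. If $\chi\ge0$, then $-1/18\le H\le3/2$, and
$$\left|\frac{F_2}{F_3}\right|\le\frac{v\,(1+v/27)}{1-v+3v^2/4}<0.9.$$
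This proves (P3).
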